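\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Idem}{Idem}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cat}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
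\title{A Hochster theorem for tensor topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The base space that tensor topology assigns to an abelian tensor category is described by the frame of idempotent ideals of its unit.
We prove that if the category is $\Q$-linear and generated by dualisable objects, with finitely presentable unit, then this frame is the frame of idempotent ideals of a commutative ring; in arbitrary characteristic the same holds after adding one closed point.
Unlike Hochster's theorem on radical ideals, this does not extend to multiplicative lattices: the frames in question obey an infinitary pigeonhole law that abstract ideal theory can violate.
\end{abstract}
\maketitle

\section{Introduction}

Every monoidal category lives over a space. In \emph{tensor topology} the opens of this space are subunits~\cite{tensortopology}, or more generally central idempotents~\cite{barbosaheunen}. Heunen and Lemay showed that they serve as domains of definition for partial maps~\cite{heunenlemay}, and in higher algebra they form the smashing frame~\cite{aoki,liang}. This raises the question of which spaces occur. Without any finiteness condition all of them do, because every frame is its own frame of subunits. The question has content for categories of an algebraic nature. The basic example is the category of modules over a commutative ring, whose opens are the idempotent ideals of the ring. How far is this example from the general case?

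For radical ideals, the corresponding question is answered by \emph{Hochster's theorem}~\cite{hochster,banaschewski}. Radical ideals in any finitary ideal theory form a coherent frame, and every coherent frame consists of the radical ideals of a commutative ring. Neither half of this argument is available for idempotent ideals. Barthel and Heard recently showed that their frame need not have enough points~\cite{barthelheard}, so there may be no topological space from which to build a ring. Nor can one expect to find a ring through a fibre functor, since Deligne's interpolation categories have none~\cite{deligne:interpolation}.

This article proves a Hochster theorem for idempotent ideals nevertheless. Consider a Grothendieck tensor category that is generated by dualisable objects and has a finitely presentable unit. \emph{If it is $\Q$-linear, then its frame of idempotent ideals is isomorphic to that of a commutative ring} (Theorem~\ref{thm:main}). \emph{In any characteristic, the same is true if the frame is local, and in general after adding one closed point} (Corollary~\ref{cor:local}). There are no assumptions of countability, growth, or spatiality. Thus the problem of which spaces occur, for all these categories at once, is the same as the problem for commutative rings.

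Our second result shows that linearity is essential. We exhibit an infinitary form of the pigeonhole principle that holds in all the frames above, and also in the smashing frame of every rigidly-compactly generated tensor triangulated category. \emph{It fails for the idempotents of a multiplicative lattice to which Hochster's own theorem applies} (Theorem~\ref{thm:counterexample}).

The proof of the realisation theorem has two halves. First, we construct an algebra over which every dualisable object is almost finitely generated and projective, in the sense of almost mathematics~\cite{gabberramero}. This adapts Deligne's method of trivialising objects by adjoining generic elements~\cite{deligne:tannakian}, with a nil idempotent ideal taking the place of his finiteness hypothesis. One of the two base rings we use is the nil-Cantor ring of~\cite{barthelheard}, which generalises an example of Hebestreit and Scholze~\cite{hebestreitscholze}. The algebra yields a ring with too many idempotent ideals, among which the desired ones are singled out by a descent condition. Second, we show that such conditions can be imposed inside the category of rings, by gluing in affine lines.

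We start in Section~\ref{sec:ideals} by translating subunits into ideals. Section~\ref{sec:gluing} develops the gluing of rings, and Section~\ref{sec:covers} extracts rings from tensor categories. Section~\ref{sec:realisation} combines the two into the main theorem. Finally, Section~\ref{sec:alternatives} discusses alternative hypotheses, proves the pigeonhole law, and lists the cases we leave open. Rings and algebras are commutative and unital throughout, and we suppress coherence isomorphisms.

\section{Idempotent ideals}\label{sec:ideals}

In this section we fix the categories under consideration and describe their base spaces.

\begin{definition}
A \emph{tensor category} is a Grothendieck abelian category $\cat{C}$ with a symmetric monoidal structure whose tensor product preserves colimits in each variable. It is \emph{rigidly generated} when the unit $I$ is finitely presentable and the dualisable objects form a generating family.
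\end{definition}

An \emph{ideal} of $\cat{C}$ is a subobject $q \subseteq I$. Write $qM$ for the image of $q \otimes M \to M$. This defines a product of ideals that distributes over sums. The ideals with $q^2=q$ therefore form a frame $\Idem(\cat{C})$, whose joins are sums and whose binary meets are products.

If $\cat{C}$ is rigidly generated, then dualisable objects are finitely presentable and flat, and there is only a set of them up to isomorphism. The finitely generated ideals are the images of morphisms $X \to I$ with $X$ dualisable. They are closed under finite sums and products, and every ideal is a directed union of them.

A \emph{central idempotent}~\cite{barbosaheunen} is a morphism $u \colon U \to I$ for which $u \otimes U = U \otimes u$ is invertible. These are ordered by factorisation, and subunits are the monic ones. The following lemma is known (see~\cite{gabberramero,liang}), and explains why $\Idem(\cat{C})$ is the base space of $\cat{C}$.

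\begin{lemma}\label{lem:central}
In a tensor category, taking images is an order isomorphism from central idempotents to $\Idem(\cat{C})$.
\end{lemma}
\begin{proof}
If $u \otimes U = U \otimes u$, then $\im u$ annihilates $\ker u$. Let $u$ be a central idempotent. Its image $q$ is clearly idempotent. If $qK=0$, then $U \otimes u \otimes K$ is both zero and invertible, so $U \otimes K=0$. If $g \colon M \to M'$ is monic with $qM' \subseteq M$, write $u \otimes M' = g \circ h$. Then $(U \otimes g) \circ (U \otimes h)$ and $(U \otimes h) \circ (U \otimes U \otimes g)$ are invertible, and hence so is $U \otimes g$. Thus $U \otimes -$ inverts every morphism whose kernel and cokernel are annihilated by $q$. In particular it inverts every central idempotent $v$ with $q \subseteq \im v$, and then $u$ factors through $v$.

Conversely, let $j \colon q \to I$ be an idempotent ideal. As $j$ is monic, $j \otimes q = q \otimes j$; call this epimorphism $\mu$. The first sentence applies to $u=j \otimes j$, and shows that $K = \ker \mu$ is annihilated by $q$. So the epimorphism $\mu \otimes K$ is zero, whence $q \otimes K=0$ and $q \otimes \mu$ is invertible. Therefore $u$ is a central idempotent with image $q$.
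\end{proof}

Here are the examples to keep in mind.

\begin{example}
The category $\cat{Mod}_R$ of modules over a ring $R$ is rigidly generated. We abbreviate its frame to $\Idem(R)$. It need not be spatial~\cite{barthelheard}.
\end{example}

\begin{example}\label{ex:compact}
Let $\cat{K}$ be a small compact closed category enriched in abelian groups. Additive presheaves on $\cat{K}$ form a rigidly generated tensor category under Day convolution. Its ideals are the additive subpresheaves of $\cat{K}(-,I)$, and these correspond to the tensor ideals of morphisms of $\cat{K}$. Instances include categories of tilting modules, interpolation categories, and the compact objects of a rigidly-compactly generated tensor triangulated category.
\end{example}

\begin{example}
Modules over an algebra in a rigidly generated tensor category form another one. This covers graded and supercommutative rings. It also covers algebras in the ind-completion of Deligne's category $\mathrm{Rep}(GL_{1/2})$ over $\Q$. The latter has no symmetric monoidal functor to modules over a nonzero ring, because $\tfrac12$ is not the rank of a projective module.
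\end{example}

\section{Gluing rings}\label{sec:gluing}

This section shows that certain subframes of $\Idem(R)$ are again of the form $\Idem(E)$. For a ring homomorphism $f \colon R \to R'$, write $f_*J$ or $JR'$ for the ideal generated by $f(J)$. We begin with some elementary rigidity properties of idempotent ideals.

\begin{lemma}\label{lem:determined}
Let $J \subseteq J'+K$ be ideals of a ring, with $J$ idempotent. If $JK \subseteq J'$, or if $K$ is nilpotent, then $J \subseteq J'$.
\end{lemma}
\begin{proof}
We have $J = J^2 \subseteq J'+JK$, and $J=J^n \subseteq J'+K^n$ for all $n \geq 1$.
\end{proof}

\begin{lemma}\label{lem:homogeneous}
Let $R$ be a ring.
\begin{enumerate}
\item[(a)] The map $\Idem(R) \to \Idem(R[x])$ is an isomorphism.
\item[(b)] Suppose $R$ is graded by a group $G$ of integer-valued functions on some set, or is a $\Q$-algebra graded by $G=\Q$. Then every idempotent ideal of $R$ is homogeneous.
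\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:determined}, two homomorphisms that agree modulo a nilpotent ideal have the same effect on idempotent ideals.

For (a), let $p \in J \in \Idem(R[x])$ have degree $n$. Compare the homomorphisms $R[x] \to R[x,\varepsilon]/(\varepsilon^{n+1})$ given by $x \mapsto x$ and $x \mapsto x+\varepsilon$. It follows that $J$ contains the coefficient of $\varepsilon^n$ in $p(x+\varepsilon)$, which is the leading coefficient of $p$. By induction $J$ contains all coefficients of $p$. So $J=(J \cap R)[x]$, and $J \cap R$ is idempotent.

For (b), let $r=\sum_g r_g$ lie in $J \in \Idem(R)$. Put $k=\Z$ in the first case and $k=\Q$ in the second, and choose a homomorphism $\chi \colon G \to k$ that is injective on the finite set of degrees occurring in $r$. Compare the inclusion $R \to R[\varepsilon]/(\varepsilon^{n+1})$ with the homomorphism that multiplies degree $g$ by $(1+\varepsilon)^{\chi(g)}$. This gives $\sum_g \binom{\chi(g)}{n} r_g \in J$ for all $n$. Every $k$-valued function on a finite subset of $k$ is a $k$-linear combination of the functions $\binom{-}{n}$, so each $r_g$ lies in $J$.
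\end{proof}

Next is an analogue for idempotent ideals of Milnor's patching of projective modules~\cite{milnor}.

\begin{proposition}\label{prop:milnor}
Let $E = A \times_C B$ be a pullback of rings with $B \to C$ surjective. Then $\Idem(E) \to \Idem(A) \times_{\Idem(C)} \Idem(B)$ is an isomorphism.
\end{proposition}
\begin{proof}
The kernel $K$ of $B \to C$ is also the kernel of the surjection $E \to A$. For an ideal $J$ of $E$, the ideal $JA$ determines $J+K$, and the ideal $JB$ determines $JK=(JB)K$. By Lemma~\ref{lem:determined} the map reflects the order.

Let $J_A$ and $J_B$ be idempotent with $J_AC=J_BC$, and put $H=E \cap (J_A \times J_B)$. Then $HA=J_A$. The ideal $HB \subseteq J_B$ contains $J_B \cap K$ and has the same image in $C$ as $J_B$, so $HB=J_B$. Hence all powers of $H$ have images $J_A$ and $J_B$. In particular $H \subseteq H^3+K$ and $HK=H^4K$. So $H^2 \subseteq H^4+HK \subseteq H^4$, and $H^2$ is the required idempotent ideal.
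\end{proof}

\begin{corollary}\label{cor:equaliser}
For ring homomorphisms $d_0,d_1 \colon A \to C$ there is a ring $E$ with
\[ \Idem(E) \cong \{ J \in \Idem(A) \mid d_{0*}J=d_{1*}J \}. \]
If $d_0$ and $d_1$ are morphisms of $\Q$-algebras, then $E$ is a $\Q$-algebra.
\end{corollary}
\begin{proof}
Let $E$ be the pullback of $(d_0,d_1) \colon A \to C \times C$ and the surjection $C[x] \to C \times C$ that evaluates at $0$ and $1$. By Lemma~\ref{lem:homogeneous}(a), the latter induces the diagonal of $\Idem(C)$. Now apply Proposition~\ref{prop:milnor}.
\end{proof}

Since $\Idem$ preserves finite products, this corollary covers finitely many equations in finitely many unknowns. An auxiliary unknown lets us express inequalities too. Let $T=\Q[t^r \mid r \in \Q_{\geq 0}]$, and let $\fm$ be the ideal generated by the $t^r$ with $r>0$.

\begin{proposition}\label{prop:directed}
Let $e_0,e_1 \colon A \to D$ and $\theta \colon T \to D$ be morphisms of $\Q$-algebras, and put $\ft=\theta_*\fm$. There is a $\Q$-algebra $E$ with
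\[ \Idem(E) \cong \{ J \in \Idem(A) \mid \ft \cdot e_{1*}J \subseteq e_{0*}J \subseteq e_{1*}J \}. \]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:homogeneous}(b), an idempotent ideal of $D \otimes T$ has the form $H=\bigoplus_r H_rt^r$, where the ideals $H_r \subseteq D$ increase with $r$. In a sum of $n$ nonnegative rationals with total $r$, some term is at most $r/n$. So $H=H^n$ gives $H_r \subseteq H_{r/n}$. Hence $H=a \otimes T + b \otimes \fm$ for unique idempotent ideals $a \subseteq b$ of $D$, and all such pairs occur.

Consider the three morphisms of $D$-algebras $D \otimes T \to D$ that send $t^r$, for $r>0$, to $0$, to $1$, and to $\theta(t^r)$. They send $H$ to $a$, to $b$, and to $a+\ft b$. Apply Corollary~\ref{cor:equaliser} to pairs $(J,H) \in \Idem(A \times (D \otimes T))$ and the three equations $a=e_{0*}J$, $b=e_{1*}J$, and $a+\ft b=e_{0*}J$. They have a solution $H$ exactly when $J$ satisfies the stated condition, and then the solution is unique.
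\end{proof}

These results already realise many familiar spaces.

\begin{example}
Let $\rho$ be a closed relation on a Stone space $P$. Let $A$ and $D$ be the rings of locally constant $\Q$-valued functions on $P$ and $\rho$, let $e_0$ and $e_1$ come from the projections, and let $\ft=0$. By Proposition~\ref{prop:directed}, the open subsets of $P$ that are closed under $\rho$ form the frame of a ring. This includes the topology of every spectral space, by Priestley duality, and of every compact Hausdorff space, because such a space is a quotient of a Stone space~\cite{johnstone}.
\end{example}

\begin{example}
Let $Z$ be a quasi-compact quasi-separated scheme. Let $\Spec A$ be the disjoint union of a finite affine open cover, and $\Spec C$ that of finite affine open covers of the pairwise intersections. By Corollary~\ref{cor:equaliser}, the idempotent quasi-coherent ideals on $Z$ form the frame of a ring.
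\end{example}

\section{Rings from tensor categories}\label{sec:covers}

The last example used an affine cover, which a general tensor category does not have. The goal of this section is to construct a substitute, and to prove descent for it. The substitute is graded, in one of two ways.

\begin{definition}
A \emph{scale} consists of a ring $k$, an ordered abelian group $G$, a subset $M \subseteq G$, and a set $\Sigma$ of injective order-preserving endomorphisms of $G$, as in one of the following two cases.
\begin{itemize}
\item The \emph{Cantor scale} has $k=\Z$. The group $G$ consists of the locally constant functions $\{0,1\}^{\mathbb{N}} \to \Z$, and $M=\{m \mid 0 \leq m \leq 1\}$. Finally $\Sigma=\{\sigma_0,\sigma_1\}$, where $(\sigma_im)(ix)=m(x)$ and $\sigma_im$ vanishes on sequences that do not start with $i$.
\item The \emph{rational scale} has $k=G=\Q$ and $M=\{m \mid 0 \leq m<1\}$, and $\Sigma$ consists of the map $m \mapsto m/2$.
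\end{itemize}
\end{definition}

Both scales have the following properties.
\begin{enumerate}
\item[(S1)] Each nonzero $m \in M$ is a sum of two nonzero elements of $M$, and has a positive multiple outside $M$.
\item[(S2)] For $\sigma \in \Sigma$, the set $\sigma M$ is a down-closed subset of $M$.
\item[(S3)] For nonzero $m,n \in M$, some composite of maps in $\Sigma$ sends $m$ below $n$.
\end{enumerate}
For the rest of this section, fix a scale and a rigidly generated $k$-linear tensor category $\cat{C}$. Write $\Gamma=\cat{C}(I,-)$. This functor preserves filtered colimits.

\begin{definition}
A \emph{pointed algebra} is a $G$-graded algebra $\cA=\bigoplus_{m \in M}\cA_m$ in $\cat{C}$ with $\cA_0=I$, together with elements $\tau_m \in \Gamma\cA_m$ such that $\tau_0=1$ and $\tau_m\tau_n=\tau_{m+n}$ whenever $m+n \in M$. Write $\ft$ for the ideal of the ring $\Gamma\cA$ generated by the $\tau_m$ with $m \neq 0$.
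\end{definition}

Products whose degree leaves $M$ are zero, so by (S1) the ideal $\ft$ is idempotent and consists of nilpotent elements. Morphisms of pointed algebras preserve degrees and the elements $\tau_m$.

The \emph{Segre product} of finitely many pointed algebras $\cP^i$ has components $\bigotimes_i \cP^i_m$, with componentwise multiplication and with elements $\bigotimes_i\tau_m$. Tensoring with $\tau_m$ in degree $m$ defines a morphism from the Segre product of a subfamily to that of the whole family. Define the Segre product of an infinite family as the filtered colimit over its finite subfamilies.

Let $\cF$ be a set of representatives for the morphisms $X \to I$ with $X$ dualisable. For $\Psi \subseteq \cF$, let $\langle\Psi\rangle$ be the set of finite products of images of members of $\Psi$. The \emph{saturation} $\overline{q}$ of an ideal $q$ is the directed union of the finitely generated ideals $s$ such that $ss' \subseteq q$ for some $s' \in \langle\Psi\rangle$. In particular $\overline{q}=q$ when $\Psi=\emptyset$.

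\begin{definition}
A \emph{$\Psi$-cover} is a pointed algebra $\cA$ where, for every nonzero $m \in M$:
\begin{enumerate}
\item[(C1)] $\tau_m \colon I \to \cA_m$ is a filtered colimit of morphisms $I \to Y$ such that $Y$ is dualisable and the image of the dual $Y^* \to I$ contains a member of $\langle\Psi\rangle$;
\item[(C2)] for every dualisable $X$, multiplication by $\tau_m$ on the $\cA$-module $X \otimes \cA$ factors through a free module of finite rank;
\item[(C3)] for every $f \colon X \to I$ in $\cF$ that is epic or lies in $\Psi$, there is $\beta \colon I \to X \otimes \cA$ with $(f \otimes \cA) \circ \beta=\tau_m$.
\end{enumerate}
\end{definition}

Note that (C1) makes every $\cA_m$ flat.

\begin{proposition}\label{prop:covers}
There are $\Psi$-covers $\cA^\Psi$ that depend functorially on $\Psi \subseteq \cF$, in such a way that directed unions become colimits.
\end{proposition}
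\begin{proof}
Property (C1) is preserved by Segre products, and each instance of (C2) or (C3) is inherited along morphisms of pointed algebras. It therefore suffices to construct, for each single instance $(X,m)$ of (C2) or $(f,m)$ of (C3), a pointed algebra $\cP$ that satisfies this instance and (C1), and does not otherwise depend on $\Psi$. Then let $\cA^\Psi$ be their Segre product.

First take the Cantor scale, so that $n+n' \in M$ means that $n$ and $n'$ have disjoint supports. For $(X,m)$, write $m=m'+m''$ with both terms nonzero. Let $\cP_n$ be the direct sum of $I$, a copy of $X$ if $m' \leq n$, and a copy of $X^*$ if $m'' \leq n$. Let $\tau_n$ be the inclusion of $I$. Multiply summands using the unit laws and the evaluation $X^* \otimes X \to I$. In a product of factors with disjoint degrees, each of $X$ and $X^*$ occurs at most once, so this is well defined, commutative, and associative. The inclusion $X \to \cP_{m'}$ and the coevaluation $I \to X \otimes X^* \subseteq X \otimes \cP_{m''}$ extend to module maps
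\[ X \otimes \cP \to \cP \to X \otimes \cP, \]
whose composite is multiplication by $\tau_m$ by the snake equation.

For $(f,m)$, let $\cP_n=X^*$ with $\tau_n=f^*$ if $m \leq n$, and let $\cP_n=I$ with $\tau_n=1$ otherwise. In a product of factors with disjoint degrees, $X^*$ occurs at most once. So the unit laws and $f^* \colon I \to X^*$ define an algebra. The coevaluation $\beta \colon I \to X \otimes \cP_m$ satisfies (C3). In both cases (C1) is clear.

Now take the rational scale. For $(X,m)$, let $\cB=I \oplus (X \oplus X^*) \oplus I$, in degrees $0$, $m/2$, and $m$. The only nonzero products of positive degree are the evaluations between $X$ and $X^*$. Let $\vartheta \in \Gamma\cB_m$ be the identity of $I$. For $(f,m)$, let $\cB=I \oplus X^*$, with $X^*$ a square-zero ideal in degree $m$, and let $\vartheta=f^*$. Just as above, the required instance of (C2) or (C3) holds in $\cB$, with $\vartheta$ in place of $\tau_m$.

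Choose $N$ with $Nm \geq 1$. The same instance then holds in $\cB^{\otimes N}$ for the sum $\Theta$ of the $N$ copies of $\vartheta$. Form $\cB^{\otimes N} \otimes_{\Q[\Theta]} T$ along $\Theta \mapsto t^m$, let $\cP$ be its quotient by all degrees $\geq 1$, and put $\tau_n=t^n$. The ring $T$ is free over $\Q[t^m]$ on the $t^r$ with $0 \leq r<m$. So each $\cP_n$ is a finite sum of components of $\cB^{\otimes N}$, and is dualisable. If $n=jm+r<1$ with $0 \leq r<m$, then $j<N$ and $\tau_n=\Theta^jt^r$. One of the components of $\Theta^j$ is $j!\,\vartheta^{\otimes j}$. Hence the image of the dual of $\tau_n$ is $I$ in the first case, and contains $(\im f)^j$ in the second. This proves (C1).
\end{proof}

A cover lets us pass between $\cat{C}$ and ordinary rings. For an ideal $q$ of $\cat{C}$, put
\[ [q]=\ft \cdot \Gamma(q\cA) \subseteq \Gamma\cA. \]

\begin{lemma}\label{lem:comparison}
Let $\cA$ be a $\Psi$-cover.
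\begin{enumerate}
\item[(a)] The map $J \mapsto J\cA$ is an order isomorphism from ideals of $\Gamma\cA$ with $\ft J=J$ to ideals of $\cA$ with $\ft\cJ=\cJ$. It sends $[q]$ to $\ft q\cA$.
\item[(b)] If $m \neq 0$ and $\tau_mq \subseteq q'\cA$, then $q \subseteq \overline{q'}$.
\item[(c)] We have $[qq']=[q][q']$, and $[q] \subseteq [q']$ if and only if $q \subseteq \overline{q'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cJ$ be an ideal of $\cA$, let $m \neq 0$, and let $X \to \cJ$ have dualisable domain. By (C2), its linear extension multiplied by $\tau_m$ factors through a module map $\cA^n \to \cJ$, which is given by $n$ elements of $\Gamma\cJ$. Since dualisable objects generate, $\ft\cJ \subseteq (\Gamma\cJ)\cA \subseteq \cJ$.

Next let $J$ be an ideal of $\Gamma\cA$ and $x \in \Gamma(J\cA)$. As $I$ is finitely generated, $x$ lands in the image of a module map $\xi \colon \cA^n \to \cA$ given by $n$ elements of $J$. The pullback of $\xi$ along $x$ is then epic, so there are an epimorphism $f \colon X \to I$ in $\cF$ and $g \colon X \to \cA^n$ with $\xi \circ g=x \circ f$. Extend $g$ linearly and precompose with the morphism $\beta$ of (C3). This gives $y \in (\Gamma\cA)^n$ with $\xi(y)=\tau_mx$. Thus $\ft\,\Gamma(J\cA) \subseteq J \subseteq \Gamma(J\cA)$. Because $\ft^2=\ft$, these inclusions prove (a), with inverse $\cJ \mapsto \ft\,\Gamma\cJ$.

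For (b), let $s \subseteq q$ be finitely generated. The morphism $s \to \cA_m \otimes (I/q')$ induced by $\tau_m$ is zero. Hence so is $s \to Y \otimes (I/q')$ for some $I \to Y$ as in (C1). Transposing shows that $s \cdot \im(Y^* \to I) \subseteq q'$, so $s \subseteq \overline{q'}$.

For (c), multiplicativity follows from (a), and `only if' follows from (a) and (b). By (C3) we have $\ft\cA \subseteq s'\cA$ for every $s' \in \langle\Psi\rangle$. Therefore $\ft\,\overline{q'}\cA=\ft q'\cA$, which gives `if'.
\end{proof}

It follows from part (a) that an algebra map $\delta$ between covers, for possibly different $\Psi$, satisfies $\delta_*[q]=[q]$ as soon as $\delta_*\ft=\ft$.

We turn to descent. For a $\Psi$-cover $\cA$ and $\sigma \in \Sigma$, define the \emph{double} $\cD$ by
\[ \cD_m=\cA_{\sigma m} \otimes \cA_m, \]
with componentwise multiplication and with elements $\tau_{\sigma m} \otimes \tau_m$. There are two algebra maps $d_0,d_1 \colon \cA \to \cD$. The map $d_1$ sends $\cA_m$ to $\cD_m$ by $\tau_{\sigma m} \otimes -$. The map $d_0$ sends $\cA_{\sigma m}$ to $\cD_m$ by $- \otimes \tau_m$, and vanishes in degrees outside $\sigma M$; it is multiplicative by (S2). The double satisfies (C1), and $d_1$ is a morphism of pointed algebras, so $\cD$ is a $\Psi$-cover. Both maps satisfy $d_{i*}\ft=\ft$, and so
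\begin{equation}\label{eq:standard}
d_{0*}[q]=[q]=d_{1*}[q].
\end{equation}

\begin{proposition}\label{prop:descent}
Let $\cA$ be a $\Psi$-cover, and $J \subseteq \ft$ an idempotent ideal of $\Gamma\cA$. If $d_{1*}J \subseteq d_{0*}J$ for every $\sigma \in \Sigma$, then $J=[u]$ for a saturated ideal $u$ of $\cat{C}$.
\end{proposition}
\begin{proof}
We have $J=J^2=\ft J$. By Lemma~\ref{lem:homogeneous}(b), the ideal $\cJ=J\cA$ is graded, and $\cJ_0=0$. For $m \neq 0$, let $u_m$ be the kernel of $\tau_m \colon I \to \cA_m/\cJ_m$. Then $u_m \subseteq u_n$ whenever $m \leq n$.

The images of the objects $\cJ_{\sigma m} \otimes \cA_m$ form a graded ideal of $\cD$. It contains $d_0(\cJ)$, and hence by assumption also $d_1(\cJ)$. So $\cJ_m$ lies in the kernel of
\[ \tau_{\sigma m} \otimes \cA_m \colon \cA_m \to (\cA_{\sigma m}/\cJ_{\sigma m}) \otimes \cA_m. \]
As $\cA_m$ is flat, this means $\cJ_m \subseteq u_{\sigma m}\cA_m$. Since $\tau_mu_m \subseteq \cJ_m$, Lemma~\ref{lem:comparison}(b) gives $u_m \subseteq \overline{u_{\sigma m}}$. By (S3), all the $u_m$ have the same saturation $u$.

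Now $\cJ=\ft\cJ \subseteq \ft u\cA$. Conversely, $\ft u\cA=\ft u_m\cA$ by Lemma~\ref{lem:comparison}, so $\tau_m\ft u\cA \subseteq \cJ$ for every $m \neq 0$. Thus $\ft u\cA=\ft^2u\cA \subseteq \cJ$, and $J=[u]$.
\end{proof}

Finally, we will need the rings $k \oplus [q]$ obtained by freely adjoining a unit. They map to $\Gamma\cA$ in the evident way.

\begin{lemma}\label{lem:unitalisation}
The proper idempotent ideals of $k \oplus [q]$ are exactly the idempotent ideals of $\Gamma\cA$ contained in $[q]$.
\end{lemma}
\begin{proof}
The image in $k$ of an idempotent ideal $J$ is $0$ or $k$. In the second case $J$ contains a unit, because $[q]$ is nil. In the first case $J \subseteq [q]$, and $\Gamma\cA \cdot J=(\Gamma\cA \cdot J)J \subseteq [q]J \subseteq J$. The converse is clear.
\end{proof}

\section{Realising frames by rings}\label{sec:realisation}

We now combine descent with gluing. We treat the local case first, because it works in every characteristic.

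\begin{theorem}\label{thm:local}
Let $\cat{C}$ be a rigidly generated tensor category and $w \in \Idem(\cat{C})$. There is a ring $R$ such that $\Idem(R)$ is isomorphic to $\{u \in \Idem(\cat{C}) \mid u \subseteq w\}$ with a new top element adjoined.
\end{theorem}
\begin{proof}
Use the Cantor scale, the cover $\cA^\emptyset$, and the ring $A=\Z \oplus [w]$. By Corollary~\ref{cor:equaliser} there is a ring $R$ whose frame consists of those $J \in \Idem(A)$ with $d_{0*}J=d_{1*}J$ for both $\sigma \in \Sigma$. By~\eqref{eq:standard}, Proposition~\ref{prop:descent}, and Lemma~\ref{lem:unitalisation}, these are $A$ itself and the idempotent ideals of the form $[u] \subseteq [w]$. By Lemma~\ref{lem:comparison}(c), the map $u \mapsto [u]$ is a multiplicative order embedding. So $[u]$ is idempotent if and only if $u$ is.
\end{proof}

Adjoining a top element to a frame amounts to adding one closed point to its locale. Call a frame \emph{local} if it has a largest proper element.

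\begin{corollary}\label{cor:local}
For every rigidly generated tensor category $\cat{C}$, the frame $\Idem(\cat{C})$ with a new top element is the frame of a ring. If $\Idem(\cat{C})$ is local, then it is itself the frame of a ring.
\end{corollary}
\begin{proof}
Take $w=I$, respectively the largest proper idempotent ideal.
\end{proof}

To remove the extra point in general, we will perform this construction at all primes simultaneously. An ideal $\fp \neq I$ is \emph{prime} if $ss' \subseteq \fp$ implies $s \subseteq \fp$ or $s' \subseteq \fp$. Zorn's lemma applies as it does for rings: if an ideal contains no member of a multiplicative monoid of finitely generated ideals, then it lies in a prime with the same property.

Let $P$ be the set of primes. Give it the topology generated by the sets $\{\fp \mid s \subseteq \fp\}$ and their complements, for finitely generated $s$. It is a closed subspace of a power of $\{0,1\}$, and so a Stone space. Put $\Psi(\fp)=\{f \in \cF \mid \im f \not\subseteq \fp\}$, and write $q_\fp$ for the saturation of $q$ with respect to $\Psi(\fp)$. Then $\fp_\fp=\fp$, and $q_\fp=I$ if and only if $q \not\subseteq \fp$. Moreover
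\begin{equation}\label{eq:localglobal}
q=\bigcap_{\fp \in P}q_\fp.
\end{equation}
Indeed, if $s \not\subseteq q$ is finitely generated, then the largest ideal $(q:s)$ whose product with $s$ lies in $q$ is contained in a prime $\fp$, and $s \not\subseteq q_\fp$.

\begin{lemma}\label{lem:patching}
Let $u(\fp)$, for $\fp \in P$, be ideals such that $u(\fq)=u(\fp)_\fq$ whenever $\fq \subseteq \fp$. Suppose that $\{\fp \mid s \subseteq u(\fp)\}$ is open for each finitely generated $s$. Then there is an ideal $u$ with $u_\fp=u(\fp)$ for all $\fp$.
\end{lemma}
\begin{proof}
Put $u=\bigcap_\fp u(\fp)$, so that $u_\fp \subseteq u(\fp)_\fp=u(\fp)$. Let $s \subseteq u(\fp)$ be finitely generated, and let $\fp' \in P$. We claim that $ss' \subseteq u(\fp')$ for some finitely generated $s' \not\subseteq \fp$.

Suppose not. As $u(\fp')$ is saturated at $\fp'$, the ideal $(u(\fp'):s)$ then contains no product $s's''$ of finitely generated ideals with $s' \not\subseteq \fp$ and $s'' \not\subseteq \fp'$. So it lies in a prime $\fq \subseteq \fp \cap \fp'$. This says $s \not\subseteq u(\fp')_\fq=u(\fq)$, contradicting $s \subseteq u(\fp) \subseteq u(\fq)$.

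Each such $s'$ works on a neighbourhood of $\fp'$. By compactness, a finite product $s'$ of them works for all $\fp'$. Then $ss' \subseteq u$, so $s \subseteq u_\fp$.
\end{proof}

Everything is now in place for the main theorem.

\begin{theorem}\label{thm:main}
If $\cat{C}$ is a rigidly generated $\Q$-linear tensor category, then there is a commutative $\Q$-algebra $R$ with $\Idem(\cat{C}) \cong \Idem(R)$.
\end{theorem}
\begin{proof}
Use the rational scale. Write $\cA^\fp$ for the cover $\cA^{\Psi(\fp)}$, write $\cD^\fp$ for its double, and write $[q]_\fp$ for the ideal $[q]$ of $\Gamma\cA^\fp$. Put
\[ A_\fp=\Q \oplus [\fp]_\fp. \]
We first assemble these rings into one. For finite $\Phi \subseteq \cF$, let $A^\Phi_\fp=\Q \oplus [q]$, computed in the cover $\cA^{\Phi \cap \Psi(\fp)}$, where $q$ is the sum of the images of the members of $\Phi \setminus \Psi(\fp)$. This ring depends only on $\Phi \cap \Psi(\fp)$, which is a locally constant function of $\fp$. By Proposition~\ref{prop:covers}, $A_\fp$ is the filtered colimit of the $A^\Phi_\fp$. Let $A$ be the colimit over $\Phi$ of the rings of locally constant functions $\fp \mapsto x_\fp \in A^\Phi_\fp$. It is the ring of global sections of a sheaf on $P$ with stalks $A_\fp$.

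Because $P$ is a Stone space, ideals $J$ of $A$ correspond to families of ideals $J_\fp \subseteq A_\fp$ such that $\{\fp \mid x_\fp \in J_\fp\}$ is open for each $x \in A$; see~\cite{pierce} or~\cite[Chapter~V]{johnstone}. Products and extensions of ideals are computed on stalks.

In the same way there is a ring $D$ of sections over the Stone space $\{(\fq,\fp) \in P^2 \mid \fq \subseteq \fp\}$, whose stalk at $(\fq,\fp)$ is $\Gamma\cD^\fq$. As $\Psi(\fp) \subseteq \Psi(\fq)$, there are homomorphisms $e_0,e_1 \colon A \to D$ given on stalks by
\[ e_0 \colon A_\fp \to \Gamma\cA^\fp \to \Gamma\cA^\fq \xrightarrow{d_0} \Gamma\cD^\fq, \qquad e_1 \colon A_\fq \to \Gamma\cA^\fq \xrightarrow{d_1} \Gamma\cD^\fq. \]
Define $\theta \colon T \to D$ by $t^r \mapsto \tau_r$ for $r<1$ and $t^r \mapsto 0$ otherwise. All stalks of $\theta_*\fm$ are $\ft$. By Proposition~\ref{prop:directed}, it suffices to identify $\Idem(\cat{C})$ with the set of $J \in \Idem(A)$ that satisfy
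\begin{equation}\label{eq:condition}
\ft \cdot e_{1*}J_\fq \subseteq e_{0*}J_\fp \subseteq e_{1*}J_\fq \qquad \text{for all } \fq \subseteq \fp.
\end{equation}

Given $u \in \Idem(\cat{C})$, define
\[ J^u_\fp=\begin{cases} A_\fp & \text{if } u \not\subseteq \fp, \\ [u]_\fp & \text{if } u \subseteq \fp. \end{cases} \]
The first case is an open condition on $\fp$. In the second case, a section whose germ at $\fp$ lies in $[u]_\fp$ agrees near $\fp$ with a fixed element of $[s]$, for a finitely generated $s \subseteq u$ and a cover $\cA^\Psi$ with $\Psi \subseteq \Psi(\fp)$ finite. So its nearby germs lie in $J^u$ too. Thus $J^u$ is an idempotent ideal of $A$.

It satisfies~\eqref{eq:condition}. If $u \not\subseteq \fp$, both extended ideals are the unit ideal. If $u \subseteq \fq$, both are $[u]$ by~\eqref{eq:standard}. In the remaining case they are $[u]$ and the unit ideal, and $[u]=[I]=\ft$ in $\Gamma\cD^\fq$ because $u_\fq=I$. By Lemma~\ref{lem:comparison}(c) and~\eqref{eq:localglobal}, the map $u \mapsto J^u$ is an order embedding.

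Conversely, let $J \in \Idem(A)$ satisfy~\eqref{eq:condition}. If $J_\fp=A_\fp$, put $u(\fp)=I$. Otherwise $J_\fp \subseteq [\fp]_\fp$ is an idempotent ideal of $\Gamma\cA^\fp$ by Lemma~\ref{lem:unitalisation}, so $\ft J_\fp=J_\fp$. Then~\eqref{eq:condition} with $\fq=\fp$ gives $d_{1*}J_\fp \subseteq d_{0*}J_\fp$. By Proposition~\ref{prop:descent}, $J_\fp=[u(\fp)]_\fp$ for a saturated ideal $u(\fp)$, which lies in $\fp$ by Lemma~\ref{lem:comparison}(c).

We verify the hypotheses of Lemma~\ref{lem:patching}. Multiplying~\eqref{eq:condition} by $\ft$ shows that $[u(\fp)]=[u(\fq)]$ in $\Gamma\cD^\fq$. So $u(\fp)_\fq=u(\fq)$ by Lemma~\ref{lem:comparison}(c). Next let $s \subseteq u(\fp)$ be finitely generated. If $u(\fp)=I$, then $1 \in J_{\fp'}$ for all $\fp'$ near $\fp$, and so $s \subseteq u(\fp')$. Otherwise $s \subseteq \fp$. In the cover $\cA^\emptyset$, the finitely generated subobject $\tau_{1/2}s$ of $[s]\cA^\emptyset$ lies in the ideal generated by finitely many elements $x_i \in [s]$. These define sections of $A$ over the clopen set $\{\fp' \mid s \subseteq \fp'\}$. Their germs lie in $J$ at $\fp$, and hence at all nearby $\fp'$. For such $\fp'$ we get $\tau_{1/2}s \subseteq u(\fp')\cA^{\fp'}$, and $s \subseteq u(\fp')$ by Lemma~\ref{lem:comparison}(b).

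So there is an ideal $u$ with $u_\fp=u(\fp)$ for all $\fp$. If $u \not\subseteq \fp$, then $J_\fp=A_\fp$ and $(u^2)_\fp=I$. If $u \subseteq \fp$, then $[u]_\fp=J_\fp=J_\fp^2=[u^2]_\fp$. In both cases $u \subseteq (u^2)_\fp$. Hence $u$ is idempotent by~\eqref{eq:localglobal}, and $J=J^u$.
\end{proof}

\begin{corollary}\label{cor:equivalent}
The following are equivalent for a frame $L$:
\begin{enumerate}
\item[(a)] $L$ is the frame of central idempotents of a rigidly generated $\Q$-linear tensor category;
\item[(b)] $L$ is the frame of idempotent tensor ideals of a small $\Q$-linear compact closed category;
\item[(c)] $L$ is the frame of idempotent ideals of a commutative $\Q$-algebra.
\end{enumerate}
For local frames, the same equivalence holds with $\Z$ in place of $\Q$.
\end{corollary}
\begin{proof}
A ring is a compact closed category with one object, so (c) implies (b). Example~\ref{ex:compact} and Lemma~\ref{lem:central} show that (b) implies (a). Finally, (a) implies (c) by Lemma~\ref{lem:central} together with Theorem~\ref{thm:main} or Corollary~\ref{cor:local}.
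\end{proof}

\begin{remark}
The construction does not increase cardinality. If an infinite cardinal $\kappa$ bounds the number of morphisms in a skeleton of the dualisable objects, then all rings above have at most $\kappa$ elements. Furthermore, $\Idem(R)$ is a subframe of the smashing frame of the derived category of $R$~\cite[Theorem~B]{barthelheard}. Hence so is every frame in Corollary~\ref{cor:equivalent}.
\end{remark}

\section{Alternative hypotheses}\label{sec:alternatives}

Hochster's theorem needs no linear structure. Call a complete lattice $Q$ a \emph{coherent multiplicative lattice} if it is algebraic and carries a commutative monoid structure that distributes over joins, whose unit is the top element, and for which the compact elements form a submonoid. The radical elements of $Q$ form a coherent frame, and hence are the radical ideals of a ring. As a category, $Q$ is locally finitely presentable, closed, and firm in the sense of~\cite{tensortopology,heunenlemay}, and its subunits are its idempotent elements. It is natural to ask whether these also come from a ring. In this section we show that they need not.

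Let $H_n$ be the complete bipartite graph with sides of size $2^n+1$ and $2^n$.

\begin{definition}
Let $p$ and $p_{n,e}$, for $n \geq 0$ and $e$ an edge of $H_n$, be elements of a frame such that:
\begin{enumerate}
\item[(P1)] $p_{n,e} \wedge p_{n,e'}=0$ for distinct edges $e$ and $e'$ with a common vertex;
\item[(P2)] for every sequence of vertices $v_n \in H_n$, there are elements $w_0 \leq w_1 \leq \cdots$ with $p \leq \bigvee_nw_n$ and $w_n \leq \bigvee_{e \ni v_n}p_{n,e}$.
\end{enumerate}
The frame satisfies the \emph{pigeonhole law} if these conditions always imply $p=0$.
\end{definition}

Spatial frames satisfy this law, since a point of $p$ would determine a matching of each $H_n$, and every matching misses some vertex $v_n$. In the absence of points we can count linearly instead. The count below is the familiar algebraic refutation of the bijective pigeonhole principle; compare~\cite{beameriis}.

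\begin{proposition}\label{prop:pigeonhole}
The pigeonhole law holds in $\Idem(\cat{C})$ for every locally finitely generated tensor category $\cat{C}$. It also holds in the frame of smashing ideals of every rigidly-compactly generated tensor triangulated category.
\end{proposition}
\begin{proof}
Let $s \subseteq p$ be finitely generated. There is an $n$ such that $s \subseteq \sum_{e \ni v}p_{n,e}$ for all vertices $v$ of $H_n$. Otherwise, choose a failing vertex $v_n$ for each $n$; then (P2) gives $s \subseteq w_n$ for some $n$, a contradiction.

Pull back the finitely many epimorphisms $\bigoplus_{e \ni v}p_{n,e} \to \sum_{e \ni v}p_{n,e}$ to $s$, and take their fibre product over $s$. This gives a morphism $y \colon X \to I$ with image $s$, and for each $v$ a decomposition $y=\sum_{e \ni v}y_{v,e}$ in which $y_{v,e}$ factors through $p_{n,e}$. For an edge $e$ from $v$ on the larger side to $v'$ on the smaller side, (P1) gives
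\[ y_{v,e} \otimes y=y_{v,e} \otimes y_{v',e}=y \otimes y_{v',e}. \]
Summing over all edges yields $(2^n+1)\,y \otimes y=2^n\,y \otimes y$. Thus $s^2=0$ for all $s$, and $p=p^2=0$.

For a tensor triangulated category $\cat{T}$ as in the statement, let $\cat{C}$ be the category of additive presheaves on its compact objects. The restricted Yoneda functor $h \colon \cat{T} \to \cat{C}$ is monoidal, homological, conservative, and preserves coproducts~\cite{bks}. Smashing ideals $u$ correspond to central idempotents $e_u \to I$ in $\cat{T}$. Binary meets are tensor products, and binary joins of disjoint elements are direct sums~\cite{balmerfavi}. The join of an increasing sequence is its homotopy colimit, because the cone of the map from that colimit to $I$ is annihilated by every term. So $u \mapsto \im h(e_u \to I)$ is a monotone map to $\Idem(\cat{C})$ that preserves (P1) and (P2). It reflects $0$ by Lemma~\ref{lem:central}, so the first part applies.
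\end{proof}

\begin{theorem}\label{thm:counterexample}
There is a coherent multiplicative lattice whose frame of subunits fails the pigeonhole law. This frame embeds neither in the frame of idempotent ideals of a ring, nor in the smashing frame of a rigidly-compactly generated tensor triangulated category.
\end{theorem}
\begin{proof}
We use a variant of Girard's phase semantics~\cite{girard}. Let $\Omega$ be the set of sequences $\mu=(\mu_n)$, where $\mu_n$ is a matching in $H_n$, ordered by componentwise inclusion. For a rational $r \geq 0$, call $\mu$ \emph{$r$-safe} if $|\mu_n| \leq (1-r)2^n$ for all $n$. Let $N$ be the commutative monoid of pairs $(Y,r)$ with $Y \subseteq \Omega$ up-closed, under $(Y,r)(Y',r')=(Y \cap Y',r+r')$. Call $(Y,r)$ \emph{null} if $Y$ has no $r$-safe element. Multiples of null elements are null.

For finite subsets $a,b \subseteq N$, put $a \leq b$ when, for every $z \in N$, the set $az$ consists of null elements as soon as $bz$ does. Unions are joins for this preorder, elementwise multiplication is monotone and distributes over them, and its unit is a top element. Let $Q$ be the lattice of ideals of the resulting join-semilattice, with the induced multiplication. It is a coherent multiplicative lattice.

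Identify an up-closed set $Y$ with the element $\{(Y,0)\}$ of $Q$. This sends finite unions to joins and intersections to products, so each $Y$ is idempotent. Put $t^r=\{(\Omega,r)\}$. Then $p=\bigvee_{r>0}t^r$ is idempotent, and it is nonzero because the sequence of empty matchings is $1$-safe. The elements $p_{n,e}=\{\mu \mid e \in \mu_n\}$ satisfy (P1).

Given vertices $v_n$, let $w_m$ be the set of those $\mu$ for which $\mu_n$ covers $v_n$ for all $n \geq m$. To prove (P2) it suffices to show $t^{2^{-m}} \leq w_m$. So suppose that $(Y,r+2^{-m})$ is not null, as witnessed by $\mu \in Y$. For $n \geq m$ we have $|\mu_n| \leq (1-r)2^n-1$, so both sides of $H_n$ have an uncovered vertex. Adding at most one edge to each such $\mu_n$ therefore produces an $r$-safe element of $Y \cap w_m$. Hence $(Y \cap w_m,r)$ is not null, as required.

Frame homomorphisms preserve (P1) and (P2). By Proposition~\ref{prop:pigeonhole}, every homomorphism to one of the frames in the statement sends $p$ to $0$.
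\end{proof}

Thus some linear structure is necessary in Theorem~\ref{thm:main}. We leave three questions open.
\begin{itemize}
\item Is the extra point in Corollary~\ref{cor:local} ever needed? Our proof of Theorem~\ref{thm:main} needs the rational scale in order to apply Proposition~\ref{prop:directed}, and the covers for that scale divide by factorials.
\item Can dualisable generators be replaced by finitely presentable ones? The pigeonhole law is no obstruction to this, but descent in Section~\ref{sec:covers} uses duals in an essential way.
\item Which frames are smashing frames of tensor triangulated categories? Our realisation theorems concern abelian categories and do not decide this. Proposition~\ref{prop:pigeonhole} gives a necessary condition.
\end{itemize}

\end{document}
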